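\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Covering spheres with orbits of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coverings of an $n$-dimensional sphere of radius $r>1$, and of
$\R^n$, by unit balls. Dumer obtained density
$\frac12n\ln n+3n\ln\ln n+3n$. We first replace $3n\ln\ln n$ with $n\ln\ln n$
for all $n\ge3$ and $r>1$, by counting the holes left by independent random
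caps. We then go below the density at which this count stops working. The
centers are taken in whole orbits of a finite group, chosen so that the caps of
one orbit hardly overlap, while one extra cap repairs exponentially many holes.
This saves a term linear in $n$ for every fixed radius, and $(1-o(1))n/(2e)$
for growing radii. In particular, in large dimensions $\R^n$ has a covering of
density below $\frac12n\ln n+n\ln\ln n+0.349\,n$.
\end{abstract}

\section{Introduction}

\textit{Spherical coverings.} Let $S_r^n\subset\R^{n+1}$ be a sphere of radius
$r>1$. The largest part of it that fits in a unit ball is a cap of half-angle
\[
\alpha=\arcsin(1/r).
\]
We consider coverings of $S_r^n$ by such caps. As $r\to\infty$, they approach
coverings of $\R^n$ by unit balls.

\textit{Covering density.} The \textit{density} of a family of caps is their
total area divided by the area of the sphere. Let $\vartheta(S_r^n)$ be the
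least density of a covering by caps of half-angle $\alpha$, and let
$\vartheta(\R^n)$ be the corresponding quantity for unit balls in $\R^n$. The
results of Coxeter, Few and Rogers \cite{cfr} and of Rogers \cite{rog} give
\[
(e^{-3/2}+o(1))\,n\le\vartheta(\R^n)\le n\ln n+n\ln\ln n+5n .
\]
B\"or\"oczky and Wintsche \cite{bw} proved the same upper bound for all
spheres. They also showed that $\vartheta(S_r^n)=O(n\ln\kappa)$ for
$\kappa\ge2$, where
\[
\kappa=\sqrt n\,\cos\alpha=\sqrt{n(1-r^{-2})}.
\]
Dumer \cite{dum} halved the leading term: for $n\ge3$ and $r>1$,
\begin{equation}
\vartheta(S_r^n)\le\tfrac12n\ln n+3n\ln\ln n+3n. \label{dumer}
\end{equation}
His coefficient $1/2$ is still the best known for $\R^n$. Bukh, Gao, Liu,
Pikhurko and Sun \cite{bukh} recently attained it with multiplicity
$O(n\ln n)$. They also showed that independent random balls of density
$\frac12n\ln n-(1+\eps)n\ln\ln n$ fail, with high probability, to cover a large
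torus.

The usual random design places independent caps and then repairs the remaining
holes one at a time. Our benchmark is the following estimate for this design.

\begin{theorem}\label{th:ind}
For every $n\ge3$ and every $r>1$,
\begin{equation}
\vartheta(S_r^n)\le\tfrac12n\ln n+n\ln\ln n+3n. \label{expl}
\end{equation}
Also, as $\kappa\to\infty$,
\begin{equation}
\vartheta(S_r^n)\le\Theta+o(n),\qquad
\Theta=\left(\ln\kappa+\ln\ln\kappa+1+\tfrac12\ln\tfrac\pi2\right)n.
\label{Theta}
\end{equation}
\end{theorem}

The proof counts extreme points of the uncovered set. This technique is
classical; see Gilbert \cite{gil}, Janson \cite{jan}, and B\"urgisser, Cucker
and Lotz \cite{bcl}. When $\kappa$ is a large constant, the leading term
$n\ln\kappa$ agrees with the threshold of the negative perceptron found by
Montanari, Zhong and Zhou \cite{mzz}. If $r$ stays away from $1$, then
\begin{equation}
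\Theta=\tfrac12n\ln n+n\ln\ln n+
\Big(1+\tfrac12\ln\frac{\pi(1-r^{-2})}{8}+o(1)\Big)n. \label{Theta2}
\end{equation}

At density $\Theta-\eps n$ the same count gives exponentially many extreme
points per cap, and repairing them separately is too expensive. The main
theorem shows that coverings of such density nevertheless exist.

\begin{theorem}\label{th:main}
For every $r_0>1$ there are $\gamma>0$ and $n_0$ such that
\begin{equation}
\vartheta(S_r^n)\le\Theta-\gamma n\qquad\text{for all }r\ge r_0,\ n\ge n_0 .
\label{main}
\end{equation}
Any given $\gamma<1/(2e)$ can be used once $r_0$ is large enough.
\end{theorem}

\begin{corollary}\label{cor}
As $n\to\infty$,
\[
\vartheta(\R^n)\le\tfrac12n\ln n+n\ln\ln n+
\Big(1+\frac12\ln\frac\pi8-\frac1{2e}+o(1)\Big)n .
\]
The constant in the last term equals $0.3487\ldots$
\end{corollary}

For fixed $r$ and for $\R^n$, these results improve the second and third terms
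of (\ref{dumer}). We neither lower the leading coefficient $1/2$ in these cases
nor prove that it is optimal.

\section{Preliminaries: independent caps}\label{s:2}

We rescale $S_r^n$ to the unit sphere $S$. Let $d$ be the angular distance,
$|\cdot|$ the area, and $\sigma$ the uniform probability measure on $S$. Let
$C(t,\x)$ be the closed cap with center $\x$ and angular radius $t$. Its
measure is
\[
\Omega_t=\frac{nb_n}{|S|}\int_0^t\sin^{n-1}s\,ds,
\]
where $b_n$ is the volume of the unit $n$-ball. We write $\Omega=\Omega_\alpha$
and let $\Omega'$ be the derivative of $\Omega_t$ at $t=\alpha$. On
$(0,\pi/2]$, the ratio $\Omega_t/\sin^nt$ increases from $b_n/|S|$ to $1/2$,
because the ratio of the derivatives increases. Hence
\begin{equation}
\frac{\sin^nt}{\sqrt{2\pi(n+1)}}\le\Omega_t\le\sin^nt,\qquad0\le t\le\pi/2.
\label{cap}
\end{equation}
For $s\le\alpha$ we have $\sin s\ge(s/\alpha)\sin\alpha$, and the derivative of
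$\sin^ns/(n\cos s)$ is at most $(1+\kappa^{-2})\sin^{n-1}s$. Integration gives
\begin{equation}
\Omega'/\Omega\le n/\alpha,\qquad
\Omega'/\Omega\le(1+\kappa^{-2})\,r\kappa\sqrt n. \label{der}
\end{equation}

Let $0<\delta\le\alpha$. In a tangent hyperplane of $S$, take a cube of side
$\delta/\sqrt n$ centered at the point of contact. Its central projection
$Q\subset S$ is called a \textit{test cube}. The projection does not increase
lengths. Therefore $Q$ has angular diameter at most $\delta$, and each
$k$-dimensional face has volume at most $(\delta/\sqrt n)^k$. At distance $s$
from the point of contact, the Jacobian is
$(1+s^2)^{-(n+1)/2}\ge e^{-(n+1)s^2/2}$. The mean of $s^2$ is $\delta^2/12$, so
Jensen's inequality gives
\begin{equation}
|Q|\ge(\delta/\sqrt n)^n\,e^{-(n+1)\delta^2/24}. \label{cube}
\end{equation}

The next lemma allows the centers to be confined to a subset $D$. This will be
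needed in Section \ref{s:3}.

\begin{lemma}\label{lm:cube}
Let $Y$ be a Poisson process on a Borel set $D\subseteq S$ with intensity
$(\lambda n/\Omega)\sigma$. Suppose that
$\sigma(C(\alpha,\x)\setminus D)\le\eta\Omega$ for all $\x\in Q$. Then the caps
$C(\alpha,\y)$, $\y\in Y$, fail to cover $Q$ with probability at most
\begin{equation}
P=\frac{(w+2\sqrt n)^n}{\sqrt{n!}}\,e^{-(1-\eta)\lambda n},\qquad
w=\frac{\lambda\delta\,\Omega'}{2\Omega}. \label{P}
\end{equation}
\end{lemma}

\pf Let $V$ be the closed set of points at distance at least $\alpha$ from all
points of $Y$. A given point of $Q$ lies in $V$ with probability at most
$P_0=e^{-(1-\eta)\lambda n}$. Let $f$ be the squared distance from the center
of the flat cube, regarded as a function on $Q$. If $Q$ is not covered, choose
a point $\x$ that maximizes $f$ on $V\cap Q$. It lies in the relative interior
of a face $F$ of some dimension $k$.

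Suppose that $k\ge1$, and let $\nabla f$ be the gradient along $F$ at $\x$.
Write every $\y\in Y$ with $d(\x,\y)=\alpha$ as
$\y=\x\cos\alpha+\uu\sin\alpha$, where $\uu\perp\x$ is a unit vector. Let
$\bar\uu$ be the projection of $\uu$ to the tangent space of $F$. Consider a
unit vector $\vv$ tangent to $F$ with $\langle\vv,\bar\uu\rangle\le0$ for all
these $\uu$. Then
\[
\langle\x\cos t+\vv\sin t,\y\rangle\le\cos t\cos\alpha\le\cos\alpha
\]
for small $t>0$, so a short arc in the direction $\vv$ stays in $V\cap F$. In
the flat cube this arc is a segment, on which $f$ is strictly convex.
Maximality therefore forces $\langle\nabla f,\vv\rangle<0$. This cannot hold
for both $\vv$ and $-\vv$, so the vectors $\bar\uu$ span the tangent space of
$F$. By Farkas' lemma, their cone contains $\nabla f$. By Carath\'eodory's
theorem, $\nabla f$ lies in the cone of some basis
$\bar\uu_1,\dots,\bar\uu_k$ chosen among them. We call a point $\x\in V\cap F$,
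together with $k$ centers having this property, a \textit{corner} of $F$.

We bound the expected number of corners by the Mecke formula
\cite[Ch.~4]{lp}. It states that the expected sum over ordered $k$-tuples of
distinct points of $Y$ is the integral, with respect to the $k$-th power of the
intensity, of the expected summand after the tuple is added to $Y$. Adding
centers at distance exactly $\alpha$ from $\x$ does not affect the event
$\x\in V$. Next, we apply the area formula to the map
$(\x,\uu_1,\dots,\uu_k)\mapsto(\y_1,\dots,\y_k)$. A change of $\uu_i$ moves
$\y_i$ along the boundary of $C(\alpha,\x)$ with scale factor $\sin\alpha$. A
motion of $\x$ with velocity $\vv$ gives $\y_i$ the velocity
$\langle\vv,\uu_i\rangle$ normal to this boundary. So the Jacobian equals
$(\sin\alpha)^{k(n-1)}|\Delta|$, where $\Delta=\det(\bar\uu_1,\dots,\bar\uu_k)$.
The expected number of corners is thus at most
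\[
\frac{P_0}{k!}\Big(\frac{\lambda n\Omega'}{\Omega}\Big)^k
\int_F\E\Big[|\Delta|\cdot
\mathbf 1\{\nabla f\in\operatorname{cone}(\bar\uu_1,\dots,\bar\uu_k)\}\Big]d\x,
\]
where the $\uu_i$ are independent uniform unit vectors orthogonal to $\x$.

The gradient vanishes at no more than one point of $F$. Elsewhere, almost
surely exactly one of the $2^k$ cones generated by
$\pm\bar\uu_1,\dots,\pm\bar\uu_k$ contains it. The integrand therefore equals
$2^{-k}\E|\Delta|$. Each $\bar\uu_i$ has covariance matrix $I/n$, so
$\E|\Delta|\le(\E\Delta^2)^{1/2}=(k!/n^k)^{1/2}$. It follows that $F$ has at
most $P_0w^k/\sqrt{k!}$ corners on average. For $k=0$, the same expression
bounds the probability that the vertex $F$ lies in $V$. Finally, we sum over
the faces and use $n!\le k!\,n^{n-k}$:
\[
P_0\sum_{k=0}^n\binom nk2^{n-k}\frac{w^k}{\sqrt{k!}}
\le\frac{P_0}{\sqrt{n!}}\sum_{k=0}^n\binom nk(2\sqrt n)^{n-k}w^k=P.
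\]
\qed

\textit{A repair algorithm.} Take $D=S$ and $\eta=0$. Among the points left
uncovered by the random caps, choose a maximal set with pairwise distances
greater than $\delta$. Let $M$ be its size. The $\alpha$-caps around these $M$
points complete the covering. A rotated copy of $Q$ contains at most one of the
points. Hence the copies that are not covered by the random caps have Haar
measure at least $M\sigma(Q)$. By Lemma \ref{lm:cube}, this measure has
expectation at most $P$. The random caps have expected density $\lambda n$, so
\begin{equation}
\vartheta(S_r^n)\le\lambda n+\Omega P/\sigma(Q). \label{repair}
\end{equation}

\noindent\textit{Proof of Theorem \ref{th:ind}.} First take $\delta=\alpha$.
Then $w\le\lambda n/2$ by (\ref{der}). The inequality
$\sin^{n-1}s\le(2\sin\frac s2)^{n-1}\cos\frac s2$ gives
\[
\Omega|S|\le b_n\left(2\sin\tfrac\alpha2\right)^n\le b_n\alpha^ne^{-n\alpha^2/24}.
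\]
We combine this with (\ref{cube}), the bound $e^{\alpha^2/24}<1.11$, and
Stirling's lower bounds for $n!$ and $\Gamma(n/2+1)$:
\[
\frac{\Omega P}{\sigma(Q)}\le\frac{1.11}{(\pi n)^{1/2}(2\pi n)^{1/4}}
\left[\sqrt{\pi/2}\,(\lambda\sqrt n+4)\,e^{1-\lambda}\right]^n .
\]
Let $\lambda=\frac12\ln n+\ln\ln n+2.94$. The bracket becomes
$e^{-1.94}\sqrt{\pi/2}\,(\lambda+4/\sqrt n)/\ln n$, which decreases for $n\ge3$
and is below $0.97$ at $n=3$. The factor before it is below $0.18\le0.06n$. Now
(\ref{repair}) gives (\ref{expl}).

Next take $\delta=1/(r\kappa)$, and let $\kappa,\lambda\to\infty$. By
(\ref{der}), $w+2\sqrt n\le(1+o(1))\lambda\sqrt n/2$. We also have
$\Omega\le r^{-n}$ and $|S|=(2\pi e/n)^{n/2}e^{o(n)}$. So for any $\eta$,
\begin{equation}
\frac{\Omega P}{\sigma(Q)}\le
\left(e\sqrt{\pi/2}\,\lambda\kappa\right)^ne^{-(1-\eta)\lambda n+o(n)}.
\label{count}
\end{equation}
For $\eta=0$ and $\lambda=\Theta/n+\eps$ with a fixed $\eps>0$, the right side
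equals $(\lambda/\ln\kappa)^ne^{-\eps n+o(n)}=o(1)$. This proves (\ref{Theta}).
\qed

\section{Symmetric covering algorithm for a sphere $S_r^n$}\label{s:3}

\textit{Covering design.} From now on $r\ge r_0>1$, $n$ is large, and
\[
\delta=1/(r\kappa)=o(\alpha),\qquad\eta=n^{-1/3}.
\]
Let $G$ be a finite group of orthogonal maps, of order $|G|$. The Dirichlet
cell of a point $\x\in S$ is
\[
D(\x)=\{\y\in S:\ d(\y,\x)<d(\y,g\x)\text{ for all }g\in G,\ g\ne1\}.
\]
The cells $gD(\x)=D(g\x)$, $g\in G$, are disjoint. We say that $\x$ is
\textit{regular} if
\begin{equation}
\sigma\big(C(\alpha,\x')\setminus D(\x)\big)\le\eta\Omega
\qquad\text{for all }\x'\in C(\delta,\x). \label{reg}
\end{equation}
We say that $\x$ is \textit{$\gamma$-clustered} if its orbit $G\x$ can be
covered by at most $e^{-\gamma n}|G|$ caps of radius $\alpha-\delta$. Both
properties are invariant under $G$. A point that has both is called
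\textit{$\gamma$-admissible}. The covering is built in three steps.

A. Take a Poisson process $Y_0$ on $S$ with intensity
$\lambda n\,\sigma/(|G|\Omega)$. Place $\alpha$-caps at all points of $Y=GY_0$.

B. Among the uncovered admissible points, choose a maximal family of orbits
with pairwise distances greater than $\delta$. Cover each of these orbits by at
most $e^{-\gamma n}|G|$ caps of radius $\alpha-\delta$, and enlarge these caps
to radius $\alpha$. All admissible points are now covered.

C. Cover the points that are not admissible by a separate family of
$\alpha$-caps.\medskip

\textit{Outline of the proof.}

1. Near a regular point, the centers of step A behave like independent ones, so
the count (\ref{count}) still applies. However, the holes now come in orbits,
and step B repairs them $e^{\gamma n}$ times more cheaply. Lemma
\ref{lm:design} turns this into a saving of $\gamma n$.

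2. Regularity asks for a sparse orbit, and clustering asks for a dense one. The
two are compatible for an orbit of lower dimension. To see why, consider a
lattice in a subspace of $\R^n$ of dimension $\mu n$. A typical vector of the
unit ball projects to this subspace with length $\sqrt\mu$. So the lattice can
be regular with about one point per $\mu n$-dimensional ball of radius
$\sqrt\mu$. A unit ball centered in the subspace then holds about
$\mu^{-\mu n/2}$ lattice points. The maximum $e^{n/(2e)}$ occurs at $\mu=1/e$.

3. On a large sphere, we replace the subspace with a torus and the lattice with
a random cyclic subgroup. Lemma \ref{lm:torus} shows that the orbits of the
torus have nearly Euclidean volume growth, and Lemma \ref{lm:good} proves
admissibility. The random subgroup is an analog of the lattices used by
Loeliger \cite{loe}, and the proof of regularity adapts the decoding bound of
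Poltyrev \cite{pol}.

4. For bounded $r$, Lemma \ref{lm:code} uses a group of sign changes given by a
binary code. In both cases step C has density $o(n)$.\medskip

\textit{Main proofs.} We start with steps A and B.

\begin{lemma}\label{lm:design}
Fix $\gamma>0$. For any finite group $G$, the $\gamma$-admissible points can be
covered by $\alpha$-caps with density at most $\Theta-\gamma n+o(n)$. The last
term is uniform in $G$ and in $r\ge r_0$.
\end{lemma}

\pf Let $\x$ be regular. Then $d(\x,g\x)>\delta$ for $g\ne1$. Otherwise each of
the disjoint sets $D(\x)$ and $gD(\x)$ would contain a fraction $1-\eta>1/2$ of
the cap $C(\alpha,g\x)$. Next,
\[
Y\cap D(\x)=\bigcup_{g\in G}g\big(Y_0\cap g^{-1}D(\x)\big)
\]
is a union of $|G|$ independent Poisson processes. So it is a Poisson process
on $D(\x)$ with intensity $(\lambda n/\Omega)\sigma$. A test cube containing
$\x$ lies in $C(\delta,\x)$. By (\ref{reg}) and Lemma \ref{lm:cube}, step A
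fails to cover it with probability at most $P$.

Let $Z$ be the Haar measure of the rotated copies of $Q$ that contain a regular
point and are not covered in step A. We have shown that $\E Z\le P$. Suppose
that step B selects $M$ orbits. Since $Y$ is invariant, they consist of $M|G|$
uncovered regular points, with pairwise distances greater than $\delta$. Hence
$M|G|\sigma(Q)\le Z$. For some outcome of $Y_0$, steps A and B therefore have
density at most
\[
\lambda n+e^{-\gamma n}\,\Omega P/\sigma(Q).
\]
Take $\lambda=\Theta/n-\gamma+\eps$ with any fixed $\eps>0$. Then
$\eta\lambda=o(1)$, and (\ref{count}) bounds the second term by
$e^{-\eps n+o(n)}$. \qed

We now construct $G$ for large radii. Until the end of Lemma \ref{lm:good}, we
fix a number $\eps<1/20$ whose reciprocal is a positive integer. The symbols
$o(\cdot)$ refer to $\min(n,r)\to\infty$, with no relation assumed between $n$
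and $r$. Put
\[
m=\lfloor n/e\rfloor,\qquad\rho=\alpha/\sqrt e,\qquad\beta=r^{-1/5}.
\]
Then $\alpha^2=o(\beta^5)$ and $\beta\ln r=o(1)$. Identify $\R^{n+1}$ with
$\mathbb C^m\times\R^{n+1-2m}$, and let $x_1,\dots,x_m$ be the complex
coordinates of $\x$. The torus $T=(\R/2\pi\mathbb Z)^m$, with Haar probability
measure $\nu$, acts by $x_j\mapsto e^{i\psi_j}x_j$. For any real
representatives $\psi_j$ of $\psi\in T$,
\begin{equation}
\|\psi\x-\x\|^2=\sum_j4|x_j|^2\sin^2(\psi_j/2),\qquad
d(\psi\x,\x)^2\le\sum_j|x_j|^2\psi_j^2 . \label{move}
\end{equation}

Let $\zeta$ be a standard Gaussian vector in $\R^{n+1}$, and let
$h=\E\ln|\zeta_1|$. For $\z\in S$ put $\xi_j=\sqrt n\,|z_j|$. We call $\z$
\textit{typical} if
\begin{equation}
\Big|\sum_j(\ln\xi_j-h)\Big|\le n^{3/4},\qquad\sum_j\ln^2\xi_j\le c_1n,\qquad
\#\{j:\xi_j<2\beta\}\le\beta n, \label{typ}
\end{equation}
where $c_1$ is a large absolute constant. A uniform point $\z=\zeta/\|\zeta\|$
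is typical with probability $1-O(n^{-1/2})$. The first two conditions follow
from Chebyshev's inequality, since
$\ln\xi_j=\ln|\zeta_j|-\ln(\|\zeta\|/\sqrt n)$. For the third, we may assume
$\|\zeta\|\le2\sqrt n$ and count the indices with $|\zeta_j|<4\beta$. Their
number has mean and variance at most $8\beta^2n$, so it exceeds $\beta n$ with
probability $O(1/n)$.

Define
\[
W(t)=b_m\Big(\frac{t\sqrt n}{2\pi e^h}\Big)^m,\qquad
U_\z(t)=\{\psi\in T:\|\psi\x-\x\|\le t\text{ for some }\x\in C(\alpha,\z)\}.
\]

\begin{lemma}\label{lm:torus}
Let $\z$ be typical and $\eps\rho\le t\le5\rho$. Then, uniformly in $\z$, $t$
and $\x\in C(\alpha,\z)$,
\begin{align}
\nu(U_\z(t))&\le W(t)\,e^{o(n)}, \label{up}\\
\nu\{\psi:d(\psi\x,\x)\le t\}&\ge W(t)\,e^{-o(n)}. \label{low}
\end{align}
\end{lemma}

\pf Call a set $J\subseteq\{1,\dots,m\}$ \textit{small} if $|J|\le3\beta n$.
There are $e^{o(n)}$ small sets. For a small $J$, let $\mathcal E_J(t)$ be the
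ellipsoid $\sum_{j\notin J}|z_j|^2\psi_j^2\le t^2$ in $\R^{m-|J|}$. Its volume
divided by $(2\pi)^{m-|J|}$ is
\begin{equation}
b_{m-|J|}\prod_{j\notin J}\frac{t\sqrt n}{2\pi\xi_j}=W(t)\,e^{o(n)}.
\label{ell}
\end{equation}
Indeed, $b_{m-|J|}=(2\pi e/m)^{(m-|J|)/2}e^{o(n)}$. So the left side is
$e^{o(n)}\prod_{j\notin J}(c_2t/\xi_j)$ with $c_2=\sqrt{en/(2\pi m)}$. By
(\ref{typ}), the product over all $j$ is $W(t)e^{o(n)}$. By the Cauchy--Schwarz
inequality, the factors with $j\in J$ change its logarithm by
$O(\beta n\ln r+\sqrt\beta\,n)=o(n)$.

Given $\x\in C(\alpha,\z)$, let $J(\x)$ consist of the indices with
$\xi_j<2\beta$ or $\sqrt n\,|x_j-z_j|>\beta^2$. Then
$|J(\x)|\le\beta n+n\alpha^2/\beta^4\le2\beta n$. For all other indices,
\[
(1-\beta)|z_j|\le|x_j|\le(1+\beta)|z_j|,\qquad|x_j|\ge\beta/\sqrt n .
\]

Suppose that $\|\psi\x-\x\|\le t$, and take $\psi_j\in(-\pi,\pi]$. By
(\ref{move}), only $O(n\alpha^2/\beta^4)=o(\beta n)$ indices outside $J(\x)$
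have $|\psi_j|>\beta$. Adding them to $J(\x)$ gives a small set $J(\x,\psi)$.
By (\ref{move}) again, the remaining coordinates of $\psi$ lie in
$\mathcal E_{J(\x,\psi)}((1+o(1))t)$. Summing (\ref{ell}) over all small sets
proves (\ref{up}).

Conversely, let $|\psi_j|\le\beta t$ for $j\in J(\x)$, and let the other
coordinates lie in $\mathcal E_{J(\x)}((1-2\beta)t)$. Then
$d(\psi\x,\x)^2\le\beta^2t^2+(1-\beta)^2t^2\le t^2$. The first restriction has
probability $(\beta t/\pi)^{|J(\x)|}=e^{-o(n)}$. If two points of the ellipsoid
agree modulo $2\pi$, they differ by $2\pi\mathbf a$ for an integer vector with
\[
\sum_j|a_j|\le\sum_ja_j^2\le nt^2/\beta^2\le\beta n.
\]
There are $e^{o(n)}$ such vectors. So reduction modulo $2\pi$ decreases the
volume (\ref{ell}) by a factor of at most $e^{o(n)}$, which proves (\ref{low}).
\qed

By Bertrand's postulate, there is a prime $p$ with
\begin{equation}
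\tfrac12e^{-2\eps n}\le pW(\rho)\le e^{-2\eps n}. \label{prime}
\end{equation}
Here $p^{1/m}$ has the order of $r$, so $1/p=o(\alpha)$. Let $g$ be a uniform
random element of the grid $(2\pi/p)\mathbb Z^m$ in $T$, and let $G$ be the
group that it generates. Let $N_\z(t)$ be the number of exponents $1\le k<p$
with $g^k\in U_\z(t)$. We call $\z$ \textit{good} if it is typical and
\begin{equation}
N_\z(t)\le(t/\rho)^me^{-\eps n}\qquad\text{for }t=\eps\rho,\,2\eps\rho,\dots,4\rho.
\label{good}
\end{equation}

\begin{lemma}\label{lm:good}
Let $\min(n,r)$ be large and $\gamma=1/(2e)-3\eps$. If $\z$ is good, then every
point of $C(\alpha,\z)$ is $\gamma$-admissible. For some choice of $g$, the
points that are not $\gamma$-admissible can be covered by $\alpha$-caps with
density $O(\sqrt n\ln n)$.
\end{lemma}

\pf Let $\z$ be good and $\x\in C(\alpha,\z)$. By (\ref{good}), $N_\z(\rho)=0$.
So $|G|=p$, and $\|\psi\x-\x\|>\rho$ for every $\psi\ne1$ in $G$.

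We first show that $\x$ is clustered. For a uniform $\psi\in T$, the cap
$C(\alpha-\delta,\psi\x)$ contains each point of $G\x$ with the same
probability $s$. Since $W(\alpha)=e^{m/2}W(\rho)$, bounds (\ref{low}) and
(\ref{prime}) give
\[
ps\ge\exp\{n/(2e)-2\eps n-o(n)\}.
\]
Take $\lceil n/s\rceil$ independent caps of this kind. On average they miss at
most $pe^{-n}$ points of the orbit, and we give each missed point its own cap.
Thus $G\x$ can be covered by at most $2n/s+pe^{-n}\le pe^{-\gamma n}$ caps.

Next we verify (\ref{reg}). Fix $\x'\in C(\delta,\x)$. A uniform point of
$C(\alpha,\x')$ can be written as $\y=\x'\cos\varphi+\uu\sin\varphi$. Here
$\uu$ is the normalized projection of the Gaussian vector $\zeta$ to the
hyperplane orthogonal to $\x'$, and $\varphi$ is independent of $\zeta$. By
(\ref{cap}), $\varphi\ge(1-n^{-1/2})\alpha$ with probability $1-o(1/n)$. In the
$j$-th complex coordinate, take a real line perpendicular to $x_j$. Let $L$ be
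the $m$-dimensional sum of these lines, and let the subscript $L$ denote
orthogonal projection to it. By Chebyshev's inequality, outside an event of
probability $O(n^{-1/2})$,
\begin{equation}
\Big\|\y-\x-\frac{\alpha\zeta}{\sqrt n}\Big\|=o(\alpha),\quad
\|\zeta\|\le2\sqrt n,\quad\|\zeta_L\|=(1+o(1))\sqrt{n/e},\quad
\sum_j|\zeta_j|^4\le4n. \label{noise}
\end{equation}

Suppose that (\ref{noise}) holds and $\y\notin D(\x)$. Then for some $\psi\ne1$
in $G$, the vector $\vv=\psi\x-\x$ satisfies
\begin{equation}
\langle\y-\x,\vv\rangle\ge\|\vv\|^2/2. \label{err}
\end{equation}
In particular, $\rho<\|\vv\|\le2(\alpha+\delta)<4\rho$. Let $J=J(\x,\psi)$ be
the small set from the proof of Lemma \ref{lm:torus}. The $j$-th coordinate of
$\vv-\vv_L$ has modulus $|v_j\sin(\psi_j/2)|$, which is at most $\beta|v_j|$
for $j\notin J$. Also,
$\sum_{j\in J}|\zeta_j|^2\le(4n|J|)^{1/2}=o(n)$. Hence
\[
|\langle\zeta,\vv-\vv_L\rangle|\le
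\Big(\beta\|\zeta\|+\Big(\sum_{j\in J}|\zeta_j|^2\Big)^{1/2}\Big)\|\vv\|
=o(\sqrt n)\,\|\vv\|.
\]
The vector $\omega=\zeta_L/\|\zeta_L\|$ is uniform on the unit sphere of $L$.
Combining the last bound with (\ref{noise}) and (\ref{err}), we obtain
\[
\frac{\langle\omega,\vv_L\rangle}{\|\vv\|}\ge\frac{\|\vv\|}{2\rho}-o(1).
\]
Choose $t$ in the list (\ref{good}) with $t-\eps\rho<\|\vv\|\le t$, and put
$q=t/(2\rho)-\eps>0$. Then $\langle\omega,\vv_L\rangle\ge q\|\vv\|$. For a
given $\vv$, this event is impossible if $q>1$. Otherwise its probability is at
most $(1-q^2)^{(m-1)/2}$, by (\ref{cap}) in dimension $m-1$. Since
\[
(t/\rho)\sqrt{1-q^2}=(2q+2\eps)\sqrt{1-q^2}\le1+2\eps,
\]
condition (\ref{good}) shows that all the vectors $\vv$ with a given $t$
contribute at most
\[
N_\z(t)(1-q^2)^{(m-1)/2}\le4e^{-\eps n}(1+2\eps)^m\le4e^{-(1-2/e)\eps n}.
\]
There are $4/\eps$ values of $t$. So $\y\notin D(\x)$ with probability
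$O(n^{-1/2})\le\eta$, and $\x$ is regular.

It remains to choose $g$. Each power $g^k$, $1\le k<p$, is uniform on the grid.
If a grid point lies in $U_\z(t)$, then the cube of side $2\pi/p$ around it
lies in $U_\z(t+\pi/p)$. For a typical $\z$, (\ref{up}) and (\ref{prime})
therefore give
\[
\E N_\z(t)\le p\,\nu(U_\z(t+\pi/p))\le(t/\rho)^me^{-2\eps n+o(n)}.
\]
By Markov's inequality, (\ref{good}) fails with probability at most
$e^{-\eps n+o(n)}$. Now take a covering that satisfies (\ref{expl}) and rotate
it at random, independently of $g$. Each center fails to be good with
probability $O(n^{-1/2})$. For some $g$ and some rotation, the caps with such
centers have density $O(\sqrt n\ln n)$. They contain all points that are not
admissible. \qed

The next lemma treats the remaining radii.

\begin{lemma}\label{lm:code}
Let $1<r_0\le r_1$. There is $\gamma>0$ with the following property. For all
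large $n$ and all $r\in[r_0,r_1]$, there is a group $G$ for which the points
that are not $\gamma$-admissible can be covered by $\alpha$-caps with density
at most $1$.
\end{lemma}

\pf All constants in this proof depend only on $r_0$ and $r_1$. Let
$k=\lceil2r_1^2\rceil$ and $m=\lfloor n/k\rfloor$. Select $k$ disjoint blocks
of $m$ real coordinates. Let $0<\gamma\le1/(10k)$ and
$\ell=\lceil\gamma n/\ln2\rceil$, so that $\ell\le m/6$. By the
Gilbert--Varshamov bound \cite{ms}, for large $m$ there is a binary linear code
of length $m$, dimension $\ell$ and minimum distance at least $m/4$. Let $G_i$
be this code acting by sign changes on the $i$-th block, and let
$G=G_1\times\dots\times G_k$. Then $|G|\le2^ke^{k\gamma n}$.

Every point $\x$ is $\gamma$-clustered. Indeed, some block $i$ carries squared
norm at most $1/k\le\frac12\sin^2\alpha$. The orbit $G\x$ splits into at most
$2^{-\ell}|G|$ orbits of $G_i$. Each of them lies within the angle
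$\arcsin(2^{-1/2}\sin\alpha)<\alpha-\delta$ of one point, obtained by setting
the $i$-th block to zero and normalizing.

Choose a constant $\tau>0$ so small that $\tau<\alpha$ and
$\sin\alpha<(\sin(\alpha-\tau))^{1-1/(4k)}$ for all $r\in[r_0,r_1]$. For
$g\ne1$, the set $F_g$ of fixed points of $g$ on $S$ lies in a great sphere of
dimension $n'=n-\lceil m/4\rceil$. By (\ref{expl}) and (\ref{cap}), this sphere
can be covered by $e^{o(n)}(\sin(\alpha-\tau))^{-n'}$ caps of radius
$\alpha-\tau$. The $\alpha$-caps of $S$ with the same centers cover the
$\tau$-neighborhood of $F_g$. Their density is at most $e^{-cn}$, where $c>0$
does not depend on $\gamma$.

Suppose that $\x$ lies outside all these neighborhoods. Each $g\ne1$ is a
reflection in a subspace, so $\|\x+g\x\|=2\cos d(\x,F_g)<2\cos\tau$. If
$\y\in C(\alpha+\delta,\x)$ and $d(\y,g\x)\le d(\y,\x)$, then
$\langle\y,\x+g\x\rangle\ge2\cos(\alpha+\delta)$. For a given $g$, all such
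points $\y$ lie in one cap of radius $\alpha'$, where
$\cos\alpha'=\cos(\alpha+\delta)/\cos\tau$. The difference $\alpha-\alpha'$ is
bounded below by a positive constant. After decreasing $c$, (\ref{cap}) gives
$\Omega_{\alpha'}\le e^{-cn}\Omega$.

Finally, we also require $\gamma\le c/(2k)$. Then $|G|e^{-cn}\le\eta$. So every
such $\x$ is regular, and the neighborhoods are covered with total density at
most $\eta$. \qed

\noindent\textit{Proof of Theorem \ref{th:main}.} For a given $\eps$, Lemmas
\ref{lm:design} and \ref{lm:good} provide $r_1$ and $n_1$ such that
\[
\vartheta(S_r^n)\le\Theta-\Big(\frac1{2e}-4\eps\Big)n
\qquad\text{for all }r\ge r_1,\ n\ge n_1.
\]
Since $\eps$ can be arbitrarily small, this proves the last assertion of the
theorem. For a general $r_0$, we use this bound with $\eps=1/40$. If $r_0<r_1$,
then Lemmas \ref{lm:design} and \ref{lm:code} give (\ref{main}) on the interval
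$[r_0,r_1]$, with half the constant of Lemma \ref{lm:code}. We take the smaller
of the two constants. \qed

\noindent\textit{Proof of Corollary \ref{cor}.} We recall the standard passage
to Euclidean space. Fix $n$. In a tangent hyperplane of $S_r^n$, take a cube
$K$ of side $a$ centered at the point of contact. Let $K'$ be the nearby part
of the sphere that projects orthogonally onto $K$. Rotate an optimal covering
of the sphere at random. As $r\to\infty$, on average at most
$(1+o(1))\vartheta(S_r^n)(a+2)^n/b_n$ caps meet $K'$. Each cap lies in a unit
ball, and the projections of these balls cover $K$. We repeat this covering
periodically and let $a\to\infty$. This gives
$\vartheta(\R^n)\le\liminf_{r\to\infty}\vartheta(S_r^n)$, and the corollary
follows from Theorem \ref{th:main} and (\ref{Theta2}). \qed

\emph{Further directions.} The central question is whether $\vartheta(\R^n)$ is
asymptotic to $\frac12n\ln n$, and we leave it open. No choice of the group in
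our design can reduce this term. Indeed, if $\x\in C(\alpha,\z)$, then at least
half of $C(\alpha,\x)$ satisfies $\langle\y,\z\rangle\ge\cos^2\alpha$. The
Dirichlet cells of an orbit are disjoint. So by (\ref{cap}), one cap contains
at most
\[
\frac{(1-\cos^4\alpha)^{n/2}}{(1/2-\eta)\,\Omega}
=(1+\cos^2\alpha)^{n/2}e^{o(n)}
\]
points of a regular orbit. For large spheres, the best constant $\gamma$
available in Lemma \ref{lm:design} thus lies between $1/(2e)$ and $(\ln2)/2$.
It would be interesting to determine it.

\end{document}
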